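# Tropical tori in toric del Pezzo surfaces without dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hicks proved that the complement of a smooth anticanonical divisor in a toric del Pezzo surface contains a tropical Lagrangian torus that is not isotopic to the SYZ fibre but has the same configuration of antisurgery discs. We give a short proof that treats all five surfaces at once. We construct a Hamiltonian diffeomorphism that preserves the divisor and carries the monotone fibre to a tropical torus. The discs and mutations then match automatically.

## 1. Introduction

Let $X$ be a toric del Pezzo surface, with its monotone symplectic form as in [H, §5.1]. Let $\mu:X\to P$ be the moment map, normalised so that $F=\mu^{-1}(0)$ is the monotone fibre. Nodal trades at the $k$ corners of $P$ replace the toric boundary by a smooth anticanonical symplectic torus $E$. They give $M=X\setminus E$ an almost toric (SYZ) fibration with $k$ nodes.

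The segments from $0$ to the nodes form a star-shaped tropical curve $V$. Over these segments lie Lagrangian thimbles $D_1,\dots,D_k$, the standard antisurgery discs of $F$. The main theorem of [H] is the following.

**Theorem (Hicks).** *There is a tropical Lagrangian torus $L\subset M$ that is not isotopic in $M$ to a fibre. The tori $L$ and $F$ bound matching configurations of Lagrangian antisurgery discs, and so have matching mutations.*

### Previous work

Lagrangian lifts of tropical curves were constructed by Matessi [Ma], Mikhalkin [Mi] and others. Matessi found monotone tropical tori in $\mathbb{CP}^2$ and $\mathbb{CP}^1\times\mathbb{CP}^1$.

Hicks's proof is the only one I know of the theorem above. It builds $L$ from a dimer model by surgering Lagrangian sections along non-transverse overlaps. It then adjusts the surgery necks to obtain exactness and constructs a disc over each face of the dimer. For each of the five surfaces one must exhibit a dimer, check that $L$ is a torus, and compute the classes of the disc boundaries. For $\mathbb{CP}^2$, Hicks also uses an automorphism of the Hesse pencil to interchange a fibre and a tropical torus up to isotopy.

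Keating [K] used monodromy of an elliptic divisor to produce exact tori in new homology classes. Hacking and Keating [HK] discuss monodromy symplectomorphisms of $X\setminus E$. Our proof uses monodromy too. The new point is that one elementary monodromy makes the fibre tropical.

### Results

Fix a small $\varepsilon>0$. Call a closed embedded Lagrangian $L\subset M$ **$\varepsilon$-tropical** if
$$L=D_1\cup\dots\cup D_k\quad\text{outside }\mu^{-1}(\varepsilon P).$$
Away from a small neighbourhood of the vertex, such an $L$ is exactly the periodised conormal bundle of the edges of $V$, capped by thimbles at the nodes. This is the form of the tropical lifts in [H, §§3.1, 4.1].

**Theorem 1.** *For every small $\varepsilon>0$ there is a Hamiltonian diffeomorphism $g$ of $X$ such that $g(E)=E$ and the torus $L=g(F)$ is $\varepsilon$-tropical. For any such $g$:*

*(a) $L$ is not isotopic in $M$ to a fibre, nor even homologous to one mod $2$.*

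*(b) The discs $g(D_j)$ are antisurgery discs for $L$ with disjoint interiors. The symplectomorphism $g|_M$ identifies the configurations $(F,\{D_j\})$ and $(L,\{g(D_j)\})$, and all their mutations.*

This contains Hicks's theorem. It also gives more: for all five surfaces the matching is induced by an ambient symplectomorphism, and $L$ is Hamiltonian isotopic to $F$ in $X$.

The proof has two steps. Each node has a second thimble $C_j$, which runs out to $E$. In §3 we twist $F$ along the positive real locus so that it meets every $C_j$ once. In §4 we show that any exact Lagrangian meeting every $C_j$ once can be rescaled to a tropical one. Apart from toric coordinates, the only theorem used is Weinstein's Lagrangian neighbourhood theorem.

The second step also gives an interchange statement for the plane. It is not needed for Theorem 1.

**Theorem 2.** *For $X=\mathbb{CP}^2$, one can choose $g$ in Theorem 1 so that $g(L)$ is Hamiltonian isotopic to $F$ in $M$.*

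I do not claim that these tori coincide with the particular dimer tori of [H]. Nor do I address the conditional mirror symmetry statement made there.

## 2. Set-up

### Two standard lemmas

The first lemma is isotopy extension. For symplectic submanifolds, compare [A1].

**Lemma 3.** *Let $Z_s\subset X$, $s\in[0,1]$, be a smooth family of closed surfaces with velocity field $\xi_s$. Suppose that each component is either symplectic, or Lagrangian with exact flux form $\omega(\xi_s,\cdot)|_{Z_s}$. Then a Hamiltonian isotopy carries $Z_0$ to $Z_s$. Its Hamiltonian at time $s$ can be supported in any neighbourhood of $Z_s$.*

*Proof.* We may change $\xi_s$ by a field tangent to $Z_s$. On symplectic components, take it $\omega$-orthogonal to $Z_s$. Then $\omega(\xi_s,\cdot)$ restricts to an exact form on all of $Z_s$. Extend a primitive to a function $H_s$ with $dH_s=\omega(\xi_s,\cdot)$ along $Z_s$, and cut it off. ∎

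The second lemma concerns $\mathbb C^2$. Put
$$m=\tfrac12(|x|^2-|y|^2),\qquad w=xy.$$
The circle action $(e^{i\varphi}x,e^{-i\varphi}y)$ has generator $\partial_\varphi$, with $\omega(\cdot,\partial_\varphi)=dm$. Its quotient map is $(m,w):\mathbb C^2\to\mathbb R\times\mathbb C$, which is proper and is a submersion away from $0$. For $\gamma\subset\mathbb C$ write
$$T_\gamma=\{m=0,\ w\in\gamma\}.$$
In particular, $\Pi_+=T_{[0,\infty)}=\{y=\bar x\}$ and $\Pi_-=T_{(-\infty,0]}=\{y=-\bar x\}$ are transverse Lagrangian planes.

**Lemma 4.**

*(i) If $\gamma$ is an embedded arc that starts at $0$ and is straight near $0$, then $T_\gamma$ is a Lagrangian disc.*

*(ii) If $f:\mathbb R\to\mathbb C$ is smooth and $f(0)\ne0$, then $\{w=f(m)\}$ is a symplectic surface.*

*(iii) Suppose a Lagrangian $L$ meets the disc $T=T_{[0,c]}$ in a single interior point, transversally. Then a Hamiltonian isotopy preserving $T$ makes $L$ equal to $\Pi_-$ near $0$. It can be supported arbitrarily near $T$ and away from $\partial T$.*

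*Proof.* In (i) and (ii) the surface is tangent to $\partial_\varphi$. The form $dm$ vanishes identically on the first surface and nowhere on the second. Near the origin, $T_\gamma$ is a linear plane.

For (iii), use coordinates $(u_+,u_-)\in\Pi_+\oplus\Pi_-$, identifying $\Pi_+$ with the dual of $\Pi_-$ by $\omega$. Near the intersection point, $L$ is a graph $u_+=df(u_-)$ with $f(0)=0$. With the appropriate sign, the Hamiltonian $\pm f(u_-)$ has flow $(u_+-t\,df(u_-),u_-)$. Cut this Hamiltonian off outside a neighbourhood of the segment from $0$ to the intersection point. It still vanishes on the Lagrangian $\Pi_+$, so its flow preserves $T$. Take the time-one map. ∎

### The nodal trade

Write $P=\{q:\langle n_j,q\rangle\ge-1\text{ for all }j\}$, with vertices $v_j$. Let $\Delta=\mu^{-1}(\partial P)$ be the toric boundary, and call $p_j=\mu^{-1}(v_j)$ the *corners*. Then
$$X\setminus\Delta=\operatorname{int}P\times(\mathbb R/2\pi\mathbb Z)^2,\qquad \omega=d\lambda_0,\qquad\lambda_0=\langle q,d\theta\rangle .$$

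Let $n,n'$ be the normals at $v_j$. Put $a=1+\langle n,q\rangle$, $b=1+\langle n',q\rangle$ and $\theta=\alpha n+\beta n'$. Then
$$x=\sqrt{2a}\,e^{i\alpha},\qquad y=\sqrt{2b}\,e^{i\beta}$$
extend to Darboux coordinates centred at $p_j$. In these coordinates
$$D_j=T_{[-2,0]}=\{p_j\}\cup\{(tv_j,\theta):0\le t<1,\ \langle v_j,\theta\rangle=\pi\}.$$
The $D_j$ have disjoint interiors, and they meet $F$ cleanly along their boundaries, which are affine circles. Each $v_j$ is primitive and is the quarter-turn of the difference of two consecutive normals. So $\sum v_j=0$, and $V$ is balanced.

Choose small disjoint coordinate balls $B_j$ about the corners, of radius less than $1$, such that $B_j$ misses $\mu^{-1}(\varepsilon P)$ and $D_l$ for $l\neq j$. Choose a bump function $e\ge0$, supported in a compact interval $I$ and equal to a positive constant near $0$. Take $e$ and $I$ small enough that
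$$K_j=\{m\in I,\ w\in[0,e(m)]\}\subset B_j.$$

We use the standard model of the nodal trade ([S], [A2, §5.1]). The divisor $E$ equals $\Delta$ outside the balls, and
$$E\cap B_j=\{w=e(m)\}.$$
In each plane $\{m\}\times\mathbb C$, the toric fibres lie over the circles $|w|=\text{const}$. Near the corner, replace these circles by nested loops that shrink to $e(m)$, each meeting the real axis twice. Their preimages are the SYZ fibres. The point $p_j$ becomes the focus-focus point, and $m=0$ is its eigenline.

The two thimbles of this node are $D_j$ and
$$C_j=T_{[0,e(0)]}\subset K_j,\qquad C_j\cap E=\partial C_j .$$
They are the core and cocore in the Weinstein handle description of $M$ in [Ac]. That description motivates §4, but we do not use it.

**Normalisation.** In constructing $g$ we may replace $e$ by $te$ for any $t\in(0,1]$. Indeed, the divisors defined by $se$, for $t\le s\le1$, all miss $F$ and every $\varepsilon$-tropical $L$. By Lemma 3 they are related by Hamiltonian diffeomorphisms fixing $F\cup L$ pointwise, and we can conjugate $g$ by these. So assume $|e'|\le1$.

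Put $K=\bigcup K_j$. Note that $E\subset\Delta\cup K$ and $\Delta\subset E\cup K$. Fix a radial cutoff $\rho:B_j\to[0,1]$ with compact support, equal to $1$ near $K_j$. We need two facts about $K$.

**(K1)** *If $q\in\operatorname{int}P$, $0<t\le1$ and $(tq,\theta)\in K$, then $(q,\theta)\in K$.*

Along the outward radial field we have $\dot a=a-1$ and $\dot b=b-1$, and $\arg w$ is constant. On $K_j\setminus\Delta$ we have $m=a-b$ and $w=2\sqrt{ab}$, so
$$\dot m=m,\qquad \dot w=w-\frac{a+b}{\sqrt{ab}}\le w-2.$$
Since $|m|,|w|<\frac12$ in $B_j$, the function $w-e(m)$ strictly decreases. So an outward ray starting in $K_j$ stays in $K_j$ until it reaches $\Delta$.

**(K2)** *On $M$, the form $\omega$ has a primitive $\lambda$ that equals $\lambda_0$ outside the balls and differs from $\lambda_0$ by an exact form on $X\setminus(\Delta\cup K)$.*

In $B_j$ we have $\lambda_0=\lambda_{\rm st}-d\arg w$, where $\lambda_{\rm st}=a\,d\alpha+b\,d\beta$ is smooth. The function $w-\rho e(m)$ vanishes exactly on $E$. So we may put
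$$\lambda=\lambda_{\rm st}-d\arg\bigl(w-\rho e(m)\bigr).$$
Off $\Delta\cup K$, the function $1-\rho e(m)/w$ avoids $(-\infty,0]$. Its argument is therefore single-valued, which proves (K2).

From now on, *exact* means exact for $\lambda$. Note that $\lambda|_F=0$.

## 3. Twisting the fibre

**Proposition 5.** *There is a Hamiltonian diffeomorphism $g_1$ of $X$ preserving $E$ such that $g_1(F)$ is exact and meets each $C_j$ transversally in exactly one point.*

We move $E$ around a Lagrangian disc with boundary on $E$. This is akin to the braiding along Lagrangian annuli in [ADK].

*Proof.* **The disc.** The closure of $\{\theta=0\}$ is a copy of $P$ inside the real locus of $X$. In $B_j$ it is the quadrant $x,y\ge0$. Round off its corners by deleting the sets $\{w<e(m)\}$. This leaves a smooth Lagrangian disc $\sigma$ with $\sigma\cap E=\partial\sigma$.

The disc $\sigma$ meets $F$ transversally in one point. It meets $C_j$ only at the point $c_j$ given by $x=y=\sqrt{e(0)}$. There $\partial\sigma$ and $\partial C_j$ cross transversally in $E$, because $m$ is a local coordinate on $\partial\sigma$ and is constant on $\partial C_j$.

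By Weinstein's theorem and Lemma 4(iii), a neighbourhood of $\sigma$ has a Darboux chart in which
$$\sigma=T_{[0,1]},\qquad F=\Pi_-.$$
For the rest of this proof, $m$, $w$ and $T_\gamma$ refer to this new chart. We work in
$$N=\{|m|<\eta,\ w\in\Omega\},$$
where $\Omega$ is a thin convex neighbourhood of $[0,1]$, and $\eta$ is then chosen small.

The circle $\partial\sigma$ is an orbit of the circle action and lies in the symplectic surface $E$. Hence $dm$ is nonzero on every vector tangent to $E$ and transverse to $\partial\sigma$. For small $N$ this has two consequences.

1. With $\varphi=\arg x$, the surface $E\cap N$ is a graph $w=1+f(m,\varphi)$, where $f(0,\varphi)=0$.

2. Near $c_j$, both $C_j$ and $\partial C_j$ are transverse to $\{m=0\}$. So $C_j\cap N\cap\{m=0\}$ lies in a short arc $A_j\subset C_j\cap\{m=0\}$ ending at $c_j$.

At $c_j$, the vector $\partial_\varphi$ pairs nontrivially with $T\partial C_j$. It is therefore not tangent to the Lagrangian $C_j$, and so $w$ embeds the short arc $A_j$ as an arc $\ell_j\subset\mathbb C$ ending at $1$. Since $C_j\cap\sigma=\{c_j\}$, the arc $\ell_j$ misses $(-\infty,1)$.

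**The new torus.** Choose $r>0$ so small that the circle $|w-1|=r$ lies in $\Omega$ and crosses each $\ell_j$ exactly once, transversally. Define a hook-shaped embedded arc $\gamma\subset\Omega\setminus\{1\}$ as follows, rounding its corners:

- run from $0$ along the real axis to $1-r$;
- go anticlockwise almost all the way round the circle;
- return just above the real axis, pass over $0$, and follow the negative real axis out of $\Omega$.

If the return path is close enough to the axis, then $\gamma$ crosses each $\ell_j$ exactly once, transversally. Put
$$F_\gamma=(F\setminus N)\cup T_\gamma .$$
This is $F$ with one disc replaced by another, so it is an embedded Lagrangian torus. By (1) it misses $E$. By (2) it meets each $C_j$ transversally in one point. It is exact, because its first homology is generated by loops in $F\setminus N$.

**The diffeomorphism.** We join $(E,F)$ to $(E,F_\gamma)$ through disjoint pairs consisting of a symplectic surface and a Lagrangian torus.

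First we flatten $E$. Let $\chi:\mathbb R\to[0,1]$ equal $1$ on $[-1,1]$ and vanish outside $[-2,2]$. For small $\delta$, deform $f$ through
$$f_s=(1-s\chi(m/\delta))f,\qquad 0\le s\le1 .$$
Since $f(0,\varphi)=0$, on $|m|\le2\delta$ we have $\partial_mf_s=O(1)$ and $\partial_\varphi f_s=O(\delta)$. Hence $\omega$ restricts to $(1+O(\delta))\,dm\wedge d\varphi$ on this part of the graph. So the surfaces stay symplectic. They miss $F$ because their intersection with $\{m=0\}$ does not change.

The flattened surface is $\{w=1\}$ for $|m|\le\delta$. For $z\in\Omega\setminus\{0\}$, replace this piece by
$$\{w=1+\chi(4m/\delta)(z-1)\}$$
and call the result $E^z$. It is symplectic by Lemma 4(ii). For any arc $\gamma'$, it misses $F_{\gamma'}$ whenever $z\notin\gamma'$.

Let $\gamma_0=\Omega\cap(-\infty,0]$, so that $F_{\gamma_0}=F$. Since $\Omega$ is a disc, there is an isotopy $\gamma_s$ from $\gamma_0$ to $\gamma$ through embedded arcs that start at $0$, are straight near $0$, and agree outside a compact subset of $\Omega$. These arcs may cross $1$, and their initial direction may turn. Pick a point $z_*\in\Omega$, near $\partial\Omega$, that lies on none of them.

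A slit does not disconnect $\Omega$, so we can make the following moves in order:

- flatten $E$;
- move $z$ from $1$ to $z_*$ within $\Omega\setminus\gamma_0$;
- move $\gamma_0$ to $\gamma$;
- move $z$ back to $1$ within $\Omega\setminus\gamma$;
- undo the flattening.

The surface and the torus stay disjoint throughout. Every torus in the family contains the punctured torus $F\setminus N$. Its flux form vanishes there, and is therefore exact. Lemma 3 now gives $g_1$ with $g_1(E)=E$ and $g_1(F)=F_\gamma$. ∎

## 4. Rescaling to a tropical Lagrangian

**Proposition 6.** *Let $L\subset M$ be a closed exact Lagrangian that meets each $C_j$ transversally in exactly one point. Then a compactly supported Hamiltonian isotopy of $M$ makes $L$ $\varepsilon$-tropical.*

*Proof.* By Lemma 4(iii), we may assume that $L\cap C_j=\{p_j\}$ and that $L$ equals $\Pi_-$ near $p_j$.

**Pushing $L$ off $K$.** In $B_j$, consider the Hamiltonian $h\operatorname{Im}w$, where $h=\rho\,|w-e(m)|^2$. Its flow $\Phi_t$ fixes $E$ pointwise. With the appropriate overall sign, the flow on $\{\operatorname{Im}w=0\}$ is
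$$(\dot x,\dot y)=-h\,(\bar y,\bar x),\qquad\text{so that}\qquad \dot m=0,\quad \dot w=-h\,(|x|^2+|y|^2).$$
In particular, $\Phi_t$ preserves $\Pi_-$ and fixes $p_j$.

On $K_j$ in backward time, $w$ increases but cannot cross $e(m)$. So the compact sets $\Phi_{-t}(K_j)$ decrease as $t$ grows. In forward time, a point of $K_j$ with $m\ne0$ and $w=w_0<e(m)$ satisfies
$$\dot w\le-2|m|\,(e(m)-w_0)^2$$
for as long as it remains in $K_j$. It therefore leaves $K_j$ in finite time. Hence
$$\bigcap_{t\ge0}\Phi_{-t}(K_j)\subset C_j\cup E.$$

Let $O\subset L\cap\Pi_-$ be a small open disc about $p_j$. The compact set $L\setminus O$ misses $C_j\cup E$, so it misses $\Phi_{-t}(K_j)$ for large $t$. Also, $\Phi_t(O)\subset\Pi_-$ meets $K_j$ only at $p_j$.

Apply $\Phi_t$, for large $t$, in every ball. Now $L$ meets $\Delta\cup K$ only at the corners, and it equals $D_j$ near $p_j$. By (K2),
$$L^\circ=L\setminus\{p_1,\dots,p_k\}$$
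is exact for $\lambda_0$.

**Scaling.** For $t\in[\varepsilon,1]$ let $S_t(q,\theta)=(tq,\theta)$, so that $S_t^*\lambda_0=t\lambda_0$. Put
$$L_t=S_t(L^\circ)\ \cup\ \bigcup_j\bigl(D_j\setminus\mu^{-1}(\operatorname{int}tP)\bigr).$$
Outside a compact subset of $X\setminus\Delta$, the surface $L^\circ$ consists of the radial cylinders $D_j\setminus\{p_j\}$. So the pieces fit together into a smooth family of closed embedded Lagrangians. We have $L_1=L$, and $L_\varepsilon$ is $\varepsilon$-tropical.

By (K1), each $L_t$ meets $\Delta\cup K$ only at the corners, and so lies in $M$. Off the corners, $L_t$ is the $\lambda_0$-exact surface $S_t(L^\circ)$ with its cylindrical ends extended. By (K2), $L_t$ is therefore exact.

All our moves have been isotopies through closed exact Lagrangians in $M$, so their flux forms are exact. Lemma 3 completes the proof. ∎

## 5. Proof of Theorem 1

Apply Proposition 6 to the torus $g_1(F)$ of Proposition 5. Let $g_2$ be the resulting Hamiltonian diffeomorphism, extended by the identity over $E$. Then $g=g_2g_1$ preserves $E$, and $L=g(F)$ is $\varepsilon$-tropical.

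(a) The plane $C_1\setminus\partial C_1$ is properly embedded in $M$, so intersecting with it defines a homomorphism $H_2(M;\mathbb Z/2)\to\mathbb Z/2$. An $\varepsilon$-tropical $L$ meets it once, transversally, at $p_1$. On the other hand, $C_1$ projects to an arc in the base, so any smooth fibre is isotopic in $M$ to a nearby fibre that misses $C_1$. The two classes therefore differ. This applies both to SYZ fibres and to torus fibres of $\mu$ contained in $M$.

(b) The symplectomorphism $g|_M$ carries the $D_j$ to Lagrangian discs with disjoint interiors that meet $L$ cleanly along their boundaries. These boundaries are affine for the affine structure transported from $F$. The isomorphism $g_*:H_1(F)\to H_1(L)$ matches their classes, which are the mutation directions. Mutation is defined by a symplectic local model near the torus and the disc. So $g$ carries each mutation or iterated mutation of $F$ to the corresponding one of $L$. ∎

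Since $L$ is Hamiltonian isotopic to $F$ in $X$, it is also monotone and has the same disc potential.

## 6. Proof of Theorem 2

Following Hicks, we use a symmetry of the Hesse pencil. Write $\mathbb{CP}^2=\{z\in\mathbb C^3:|z|^2=6\}/S^1$. The corner charts are $[z_0:x:y]$ with $z_0>0$, and its cyclic permutations.

Let $\zeta=e^{2\pi i/3}$ and $G=(\zeta^{jl}/\sqrt3)_{0\le j,l\le2}$. This matrix is unitary, so it acts by a Hamiltonian diffeomorphism. Its square permutes the coordinates. Hence $G$ interchanges $F=\{|z_0|=|z_1|=|z_2|\}$ and $F'=G(F)$.

**The torus $F'$ satisfies the hypotheses of Proposition 6.** Conjugation by $G$ exchanges the group of cyclic permutations with the group generated by $A=\operatorname{diag}(1,\zeta,\zeta^2)$. Both groups therefore preserve $F'$.

Three unit complex numbers sum to zero only if they form an equilateral triangle. It follows that $F'$ meets $\Delta$ exactly at the corners. Near $[1:0:0]$, the point $G(e^{it_0},e^{it_1},e^{it_2})$ has, to first order,
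$$(x,y)=c\,(iu,i\bar u),\qquad u=t_0+\zeta t_1+\zeta^2t_2,\quad c>0 .$$
So $F'$ is tangent to $\Pi_-$ at each corner, and $\operatorname{Re}w\le0$ on $F'$ nearby. After $e$ is replaced by a small multiple, $F'$ therefore lies in $M$ and meets each $C_j$ once, transversally.

The map $A$ preserves $\lambda$, since it preserves $\lambda_0$ and acts in each ball through the circle action. On $F'\cong F$ it acts as a cyclic permutation, which fixes no nonzero class in $H^1(F';\mathbb R)$. Thus $F'$ is exact.

**An invariant cubic.** Put $s_0=z_0z_1z_2$, $s_1=z_0^3+z_1^3+z_2^3$ and $\Sigma_t=\{s_0=ts_1\}$. For $0<t<\frac13$ this cubic is smooth. It misses $F$, because $|s_1|\le3|s_0|$ there.

Up to a common factor, $s_0\circ G=s_1-3s_0$ and $s_1\circ G=3s_1+18s_0$. So $G$ permutes these cubics by the involution
$$t\mapsto\frac{1-3t}{3+18t}$$
of $(0,\frac13)$. Hence they all miss $F'$ too, and $G$ preserves $\Sigma_{t_*}$ for $t_*=(\sqrt3-1)/6$.

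**Moving the cubic to $E$.** Trivialise $\mathcal O(3)$ smoothly over each $B_j$ so that $s_0=w$. Let $s_2$ be the section equal to $\rho e(m)$ in the balls and zero elsewhere. Then $\{s_0=ts_2\}$ is the divisor defined by the bump function $te$.

Every convex combination $s$ of $s_1$ and $s_2$ is real and positive at the corners. For small $t$, uniformly in $s$, the set $\{s_0=ts\}$ has two properties.

- *It misses $F\cup F'$.* It lies close to $\Delta$, and near the corners it satisfies $\operatorname{Re}w>0$.

- *It is a smooth symplectic surface.* Near the corners it satisfies $|xy|\ge ct$ for some $c>0$. So $|\nabla s_0|\ge c'\sqrt t$ all along it for some $c'>0$, whereas $\nabla(ts)=O(t)$. For the Chern connection, $\nabla s_0$ is complex linear. The set is therefore cut out transversally, with tangent planes close to complex lines. This is Donaldson's criterion [D].

Fix such a $t$ and, by the normalisation in §2, replace $e$ by $te$. We have joined $\Sigma_{t_*}$ to $E$ through symplectic surfaces that miss $F\cup F'$. Lemma 3 gives a Hamiltonian diffeomorphism $\psi$ that fixes $F\cup F'$ pointwise and satisfies $\psi(\Sigma_{t_*})=E$. Then $G'=\psi G\psi^{-1}$ preserves $E$ and interchanges $F$ and $F'$.

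Proposition 6 gives a compactly supported Hamiltonian diffeomorphism $\phi$ of $M$ such that $L=\phi(F')$ is $\varepsilon$-tropical. Put $g=\phi G'$. Then $g(F)=L$, and
$$g(L)=\phi\circ(G'\phi\, G'^{-1})(F)$$
is Hamiltonian isotopic to $F$ in $M$. ∎
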